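\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Zn}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\Sc}[2]{\langle #1,#2\rangle}
\newcommand{\ses}[3]{0\to #1\to #2\to #3\to 0}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Non-Schurian indecomposables via Kronecker subrepresentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a non-Schurian root of an acyclic quiver with three vertices, Franzen and Weist attach an intersection of two subvarieties of a Grassmannian, whose points give representations of that dimension. We give a short proof of their main theorem without Schubert calculus. The intersection is a degeneracy locus, and its non-emptiness follows from Schofield's criterion for subrepresentations, applied to a generalized Kronecker quiver. Two clauses of the theorem are false as originally stated, and we determine exactly when they hold.
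\end{abstract}

\maketitle

\section{Introduction}

\noindent By a theorem of Kac \cite{kac2}, the indecomposable representations of a quiver whose dimension vector is a given root $\alpha$ depend on $1-\Sc{\alpha}{\alpha}$ parameters. If $\alpha$ is not a Schur root, they lie in a proper closed subset of the representation space and are hard to find. For quivers with three vertices, Franzen and Weist \cite{fw} gave a geometric way to look for them, modelled on Ringel's reflection functors \cite{rin}.

Let $Q$ be a connected acyclic quiver with three vertices and let $\alpha$ be a non-Schurian root. As in \cite{fw}, we assume that its canonical decomposition is $\alpha=\alpha_1^{d_1}\oplus\hat\alpha$, with $\alpha_1$ a real Schur root and $\hat\alpha\in\alpha_1^\perp$ imaginary; the remaining case is dual. Let $S$ be the exceptional representation of dimension $\alpha_1$. The category $S^\perp$ is equivalent to that of a generalized Kronecker quiver. Let $P_1$ be its simple projective object and $P_0$ the other indecomposable projective. A general object of dimension $\hat\alpha$ is a quotient $P_0^{d_3}/P_1^r$, and such quotients $M_U$ are indexed by the points $U$ of a Grassmannian with an action of $\Gl_{d_3}(k)$.

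The subject of \cite{fw} is the set $I^\alpha$ of those $U$ for which the composite $P_1^r\to P_0^{d_3}\to S^s$ factors through $S^t$. The integers $r,s,t$, the numerical condition \emph{type one} and the notion of a compatible decomposition are recalled in subsection \ref{setup}, and glueing in subsection \ref{glueing}. We write $(\ ,\ )$ for the symmetrized Euler form.

\begin{thm}\label{main}
Let $\alpha$ be a non-Schurian root of type one.
\begin{enumerate}
\item For $U\in I^\alpha$ we have $M_U\in S^\perp$ and $\dim\Ext(M_U,S)\geq d_1$. Moreover, $M_U\cong M_{U'}$ if and only if $U$ and $U'$ are conjugate under $\Gl_{d_3}(k)$.
\item Let $U\in I^\alpha$. Each $e\in\Gr_{d_1}(\Ext(M_U,S))$ defines an exact sequence $\ses{S^{d_1}}{X}{M_U}$. Two such sequences are isomorphic if and only if their middle terms are. The representation $X$ is decomposable if and only if the pair $(M_U,e)$ is. In particular, $X$ is indecomposable if $M_U$ is, and the converse holds when $\dim\Ext(M_U,S)=d_1$.
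\item The set $I^\alpha$ is closed and non-empty, and all its irreducible components have dimension at least $d_3^2-\Sc{\alpha}{\alpha}$.
\item An irreducible component of $I^\alpha$ which contains a Schurian representation has dimension $d_3^2-\Sc{\alpha}{\alpha}$. Its Schurian points form a dense open subset, and their isomorphism classes depend on $1-\Sc{\alpha}{\alpha}$ parameters.
\item Let $\alpha=\beta+\gamma$ be compatible with the canonical decomposition. Suppose that there are Schurian representations $M'\in I^\beta$ and $M''\in I^\gamma$ with $\Hom(M',M'')=\Hom(M'',M')=0$. Then $(\beta,\gamma)\leq0$. If $(\beta,\gamma)<0$, then $I^\alpha$ has a non-empty open subset of Schurian representations, each glued from Schurian representations in $I^\beta$ and $I^\gamma$. If $(\beta,\gamma)=0$, then $I^\alpha$ contains no Schurian representation.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{fw} with two corrections. There, the converse in (2) is asserted without restriction, and (5) is asserted without excluding $(\beta,\gamma)=0$. Both assertions are false, by Examples \ref{ex1} and \ref{ex2}. Parts (2) and (5) above say exactly in which cases they are true.

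The heart of the theorem is that $I^\alpha\neq\emptyset$. In \cite{fw} this is approached through localized Chern classes, symmetric functions, skew Howe duality and Kostka numbers. That computation has a gap (Example \ref{ex3}), and we know of no other proof. We observe instead that a point of $I^\alpha$ comes from a subrepresentation of a representation of a second Kronecker quiver. Schofield's criterion \cite{sch} provides this subrepresentation except in one explicit configuration, and in that configuration $\alpha$ cannot be a root.

The closest earlier use of the criterion is by Reineke \cite[Proposition 3.4]{rei}, who treats Kronecker representations of imaginary dimension. The first half of the proof of Lemma \ref{kron} is a variant of his argument. For (4) we replace the appeal to Kac's parameter count by a tangent space computation, in the manner of the Petri map in Brill--Noether theory. For (5) we use the glueing of Weist \cite{wei}, as do Franzen and Weist, but apply it after Ringel's reflection. No result of \cite{fw} is used in the proofs.

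Parts (1) and (2) are proved in subsection \ref{setup}, parts (3) and (4) in subsections \ref{dim} and \ref{nonempty}, and part (5) in subsection \ref{glueing}. The examples are in section \ref{examples}.

\section{Preliminaries}

\subsection{Quiver representations}
The field $k$ is algebraically closed of characteristic $0$, and quivers are acyclic. We write $R_\alpha(Q)$ for the affine space of representations of dimension $\alpha$, and $\Gl_\alpha$ for its base change group. For representations $M$ and $N$, the spaces $\Hom(M,N)$ and $\Ext(M,N)$ are the kernel and cokernel of the usual coboundary map
\[
\bigoplus_{i\in Q_0}\Hom_k(M_i,N_i)\longrightarrow Z(M,N):=\bigoplus_{\rho:i\to j}\Hom_k(M_i,N_j).
\]
Their dimensions are upper semi-continuous, and the difference of the dimensions is the Euler form. The generic dimension of $\Ext$ is denoted by $\ext(\alpha,\beta)$. Since $\Ext^2=0$, the functor $\Ext(-,N)$ turns injections into surjections, and $\Ext(M,-)$ preserves surjections.

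Put $q(\alpha)=\Sc{\alpha}{\alpha}$, and let $\sigma_e(\alpha)=\alpha-(\alpha,e)e$ be the reflection in a real root $e$. By \cite{kac,kac2}, the dimension vectors of indecomposables are the positive roots of $Q$. Thus a root $\alpha$ satisfies $q(\alpha)\leq1$, and $\sigma_e(\alpha)$ is a root up to sign.

We write $a\hookrightarrow d$ if every representation of dimension $d$ has a subrepresentation of dimension $a$. It is equivalent to ask this of a general one.

\begin{thm}[{\cite[Theorems 3.3 and 5.4]{sch}}]\label{schofield}
For dimension vectors $a$ and $b$, the following are equivalent: \textup{(i)} $a\hookrightarrow a+b$; \textup{(ii)} $\ext(a,b)=0$; \textup{(iii)} $\Sc{a'}{b}\geq0$ for all $a'\hookrightarrow a$.
\end{thm}

\subsection{Generalized Kronecker quivers}\label{kronecker}
Let $K(l)$ be the quiver with $l\geq2$ arrows from a first to a second vertex. Its Euler form is $\Sc{a}{b}=a_1b_1+a_2b_2-la_1b_2$. Define $g_j=(c_j,c_{j+1})$ for $j\in\Zn$ by $c_0=0$, $c_1=1$ and $c_{j-1}+c_{j+1}=lc_j$. By induction,
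\begin{equation}\label{table}
q(g_j)=1,\quad\Sc{g_{j+1}}{g_j}=0,\quad\Sc{g_j}{g_{j+1}}=l,\quad\Sc{g_{j+1}}{g_{j-1}}=-1.
\end{equation}
The preprojective roots are $g_0,g_1,\dots$ and the preinjective roots are $-g_{-1},-g_{-2},\dots$. Consecutive members form a basis of $\Zn^2$, and the two sequences of rays converge monotonically to the boundary of the cone $q\leq0$. So every $a\in\Nn^2$ with $q(a)>0$ is an $\Nn$-combination of two consecutive members of one of these sequences.

\begin{lem}\label{kron}
Let $a,b\in\Nn^2$ satisfy $\Sc ab\geq0$ and $\ext(a,b)\neq0$. Then there are a triple $(f_0,f_1,f_2)=\pm(g_{j-1},g_j,g_{j+1})$ and positive integers $x,y,u,v$ with
\[a=xf_1+yf_2,\qquad b=uf_0+vf_1.\]
\end{lem}

\begin{proof}
We first show that $\ext(f,b)=0$ whenever $f=(m,m')\in\Nn^2$ satisfies $q(f)\leq1$ and $\Sc fb\geq0$. If $m=0$, then $f$ is the dimension of a projective. Otherwise $q(f)\leq1$ gives $m'\leq lm$. Let $f'\hookrightarrow f$, and write $f'=\lambda f+(0,c)$ with $0\leq\lambda\leq1$ and $c\in\frac1m\Zn$. By Theorem \ref{schofield},
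\[
0\leq\Sc{f'}{f-f'}=\lambda(1-\lambda)q(f)+c\,\bigl(\lambda(lm-m')+(1-\lambda)m'\bigr)-c^2.
\]
One of the non-negative numbers $lm-m'$ and $m'$ is at least $m$, so the large bracket is at least $m\lambda(1-\lambda)$. If $c<0$, then $c\leq-1/m$ and the right hand side is negative. Hence $c\geq0$ and $\Sc{f'}b=\lambda\Sc fb+cb_2\geq0$. Theorem \ref{schofield} now gives $\ext(f,b)=0$.

It follows that $q(a)>1$. So $a=xf_1+yf_2$ with $x,y\geq0$ and $f_1,f_2\in\Nn^2$, for a triple as in the statement. Write $b=uf_0+vf_1$ with $u,v\in\Zn$. By \eqref{table},
\[\Sc{f_1}b=v,\qquad\Sc{f_2}b=-u,\qquad xv-yu=\Sc ab\geq0.\]
Taking direct sums and using the first step, we see that $\ext(a,b)\neq0$ forces either $x>0>v$ or $y,u>0$. In the first case $u<0$ as well. As the second coordinate of $f_0$ is the first coordinate of $f_1$, this gives $b_2<0$, which is absurd. In the second case $xv>0$, so all four numbers are positive.
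\end{proof}

\subsection{Exceptional sequences}
An indecomposable without self-extensions is called exceptional; its endomorphism ring is $k$. A sequence $(N_1,\dots,N_m)$ of these is exceptional if $\Hom(N_i,N_j)=\Ext(N_i,N_j)=0$ for $i<j$. We then call any sequence $(\pm\udim N_1,\dots,\pm\udim N_m)$ a \emph{signed exceptional sequence}. We need the following standard facts.
\begin{itemize}
\item[(E1)] For $i<j$, a non-zero map $N_j\to N_i$ is injective or surjective \cite[Lemma 4.1]{hr}. If such a map exists, then $\Ext(N_j,N_i)=0$, since this space is a quotient of $\Ext(N_i,N_i)$ or of $\Ext(N_j,N_j)$.
\item[(E2)] Replacing adjacent terms $(e,e')$ of a signed exceptional sequence by $(e',\sigma_{e'}e)$ or by $(\sigma_ee',e)$ gives another one. An exceptional sequence of length $|Q_0|$ generates the derived category $D^b(Q)$. See \cite{cb,rin2}.
\item[(E3)] Let $E_1,\dots,E_m$ be shifts of the members of an exceptional sequence of length $|Q_0|$. If $\Hom(E_i,E_j[d])=0$ for $i\neq j$ and $d\leq0$, then their extension closure is the heart of a bounded $t$-structure on $D^b(Q)$ \cite[Lemma 3.14]{mac}. (The proof given there works over any field.)
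\end{itemize}

\begin{lem}\label{sign}
Let $Q$ have three vertices, and let $(e_1,e_2,e_3)$ be a signed exceptional sequence with $\Sc{e_j}{e_i}\leq0$ for all $i<j$. Then no root has both a positive and a negative coordinate in the basis $e_1,e_2,e_3$.
\end{lem}

\begin{proof}
Let $e_i=\pm\udim N_i$. Call a pair $i<j$ \emph{linked} if $\Sc{e_j}{e_i}<0$. By (E1), exactly one of $\Hom(N_j,N_i)$ and $\Ext(N_j,N_i)$ is non-zero for a linked pair, and both vanish otherwise. For a linked pair put $\eta_{ji}=1$ if $\Hom(N_j,N_i)\neq0$ and $\eta_{ji}=0$ otherwise. Then $\eta_{ji}=1$ precisely when $e_i$ and $e_j$ carry different signs.

Suppose that all three pairs are linked. Then $\eta_{32}+\eta_{21}\equiv\eta_{31}$ modulo $2$, and we claim that equality holds. If not, there are non-zero maps $N_3\to N_2\to N_1$, while $\Hom(N_3,N_1)=0$ and $\Ext(N_3,N_1)\neq0$. The composite vanishes, so the first map is not surjective, and hence it is injective. But then $\Ext(N_2,N_1)=0$ maps onto $\Ext(N_3,N_1)$, a contradiction. (Such configurations are studied in \cite[Section 1]{brt}.)

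In every case we can therefore choose integers $m_i$ such that $E_i=N_i[m_i]$ has class $e_i$ and $m_j-m_i=\eta_{ji}$ for all linked pairs. Then $\Hom(E_i,E_j[d])=0$ for $i\neq j$ and $d\neq1$. By (E3), the extension closure $\mathcal A$ of the $E_i$ is a heart, and $\Hom(\mathcal A,\mathcal A[d])=0$ for $d\geq2$. Hence all truncation triangles split, and every indecomposable representation lies in some $\mathcal A[d]$. Its dimension vector thus belongs to $\pm(\Nn e_1+\Nn e_2+\Nn e_3)$.
\end{proof}

\section{Quivers with three vertices}

\subsection{The locus attached to a non-Schurian root}\label{setup}
Let $Q$, $\alpha$ and $S$ be as in the introduction. By \cite[Theorem 2.3]{sc2}, the category $S^\perp$ of all $M$ with $\Hom(S,M)=\Ext(S,M)=0$ is equivalent to $\Rep K(n)$ for some $n$. Let $\alpha_2=\udim P_1$ and $\alpha_3$ be the dimension vectors of its simple objects. Then $\udim P_0=\delta:=n\alpha_2+\alpha_3$, and $(\alpha_1,\alpha_2,\alpha_3)$ is an exceptional sequence.

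We call a vector $d_1\alpha_1+\hat\alpha$ \emph{admissible} if $d_1\geq0$ and $\hat\alpha=d_2\alpha_2+d_3\alpha_3$ is an imaginary root with $\Sc{\hat\alpha}{\alpha_1}\geq0$. The given root is admissible, because its canonical decomposition has $\ext(\hat\alpha,\alpha_1)=0$. A decomposition $\alpha=\beta+\gamma$ is \emph{compatible} with the canonical decomposition if $\beta$ and $\gamma$ are admissible. This includes the decompositions of \cite[Subsection 3.5]{fw}.

The constructions of this subsection and the next apply to any admissible vector $\alpha$. Put
\[r=nd_3-d_2,\qquad p=d_1+\Sc{\hat\alpha}{\alpha_1},\qquad W=\Hom(P_1,P_0^{d_3}).\]
Since $q(\hat\alpha)=d_3^2-rd_2\leq0$, the numbers $r,d_2,d_3$ are positive. Moreover,
\begin{equation}\label{count}
rd_2-pd_1=d_3^2-q(\alpha).
\end{equation}

As a Kronecker representation, $P_0^{d_3}$ has $k^{d_3}$ at the source and $W$ at the sink. So each $U\in\Gr_r(W)$ gives an exact sequence
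\begin{equation}\label{pres}
\ses{P_1\otimes U}{P_0^{d_3}}{M_U}.
\end{equation}
The $M_U$ are exactly the objects of $S^\perp$ of dimension $\hat\alpha$ with $\Hom(M_U,P_1)=0$. In particular, every indecomposable object of this dimension occurs. A morphism between two of them is determined by its component at the source, so
\begin{equation}\label{iso}
\{\text{isomorphisms }M_U\to M_{U'}\}=\{g\in\Gl_{d_3}(k)\mid gU=U'\}.
\end{equation}

For the given root, a general representation of dimension $\hat\alpha$ is of the form $M_U$ and satisfies $\Ext(M_U,S)=0$. As $P_1$ embeds into $M_U$, we get $\Ext(P_1,S)=0$, and then $\Ext(P_0,S)=0$ by \eqref{pres}. Hence, for every admissible vector and every $U$, there is an exact sequence
\[
0\to\Hom(M_U,S)\to\Hom(P_0^{d_3},S)\xrightarrow{\theta_U}\Hom(P_1\otimes U,S)\to\Ext(M_U,S)\to0.
\]
Put $l=\dim\Hom(P_1,S)$, $h=\dim\Hom(P_0,S)$ and $s=hd_3$. Then $\theta$ is a map of vector bundles of ranks $s$ and $lr$ on $\Gr_r(W)$. Finally, put $t=s-p=lr-d_1$.

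\begin{defi}
Let $I^\alpha$ be the set of $U\in\Gr_r(W)$ with $\rk\theta_U\leq t$. Equivalent conditions are $\dim\Hom(M_U,S)\geq p$ and $\dim\Ext(M_U,S)\geq d_1$. Following \cite{fw}, a non-Schurian root is of \emph{type one} if $r\leq lt$ and $r\leq nd_3\leq ls$.
\end{defi}

We do not distinguish between a point $U$ and the representation $M_U$. To compare our definition with that of \cite{fw}, put $V_0=k^s$. Bases of $\Hom(P_0^{d_3},S)$ and $\Hom(P_1,S)$ give a map $P_0^{d_3}\to S^s$, and composition with it is a linear map
\[\varphi:W\to\Hom(P_1,S^s)=V_0^l.\]
Under the identification $\Hom(P_0^{d_3},S)=V_0^*$, the kernel of $\theta_U$ is the annihilator of the smallest subspace $U_1\subseteq V_0$ with $\varphi(U)\subseteq U_1^l$. Thus $\rk\theta_U=\dim U_1$, and for $t\geq0$ we obtain
\begin{equation}\label{inter}
I^\alpha=\{U\in\Gr_r(W)\mid\varphi(U)\subseteq U_0^l\text{ for some }U_0\in\Gr_t(V_0)\}.
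\end{equation}
This is the intersection $X_1^\alpha\cap X_2^\alpha$ of \cite{fw}, written inside $X_2^\alpha=\Gr_r(W)$.

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Part (1) follows from the definition of $I^\alpha$ and \eqref{iso}.

Let $M\in S^\perp$. A basis of a $d_1$-dimensional subspace $e\subseteq\Ext(M,S)$ defines a sequence $\ses{S^{d_1}}XM$ whose connecting map $\Hom(S^{d_1},S)\to\Ext(M,S)$ is injective with image $e$. Since $\Hom(S,M)=0$, the subrepresentation $S^{d_1}$ is the sum of the images of all maps $S\to X$. Hence every isomorphism of middle terms induces an isomorphism of sequences.

For the same reason, a decomposition $X=X'\oplus X''$ decomposes the whole sequence. This gives $M=M'\oplus M''$ and $e=e'\oplus e''$ with $e'\subseteq\Ext(M',S)$ and $e''\subseteq\Ext(M'',S)$. If $M'=0$, then $X'=0$ by the injectivity of the connecting map, and likewise for $M''$. So the pair $(M,e)$ is decomposable if $X$ is, and the converse is clear. When $e=\Ext(M,S)$, every decomposition of $M$ is one of $(M,e)$.
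\end{proof}

\subsection{Dimensions}\label{dim}
The first lemma is a special case of \cite[Lemma 2]{rin}. We include the proof, which follows Happel and Ringel \cite{hr}.

\begin{lem}\label{onto}
Let $M\in S^\perp$ be indecomposable with $\Ext(M,M)\neq0$. Then the map $\ev:M\to S^j$ given by a basis of $\Hom(M,S)$ is surjective.
\end{lem}

\begin{proof}
Let $K$ be the kernel and $J$ the image. We have $K\neq0$, since otherwise $\Ext(S^j,M)=0$ would map onto $\Ext(M,M)$. As $\Ext(S^j,K)\to\Ext(J,K)$ is onto, $M$ is the pull-back to $J$ of an extension $N$ of $S^j$ by $K$. This gives an exact sequence $\ses M{J\oplus N}{S^j}$, which splits. Because $J$ is smaller than $M$, the Krull--Schmidt theorem yields $J\cong S^i$ for some $i$. The $j$ linearly independent components of $\ev$ factor through $J$, so $i=j$.
\end{proof}

\begin{pro}\label{dimension}
Let $\alpha$ be admissible. Then $I^\alpha$ is closed, and each irreducible component $C$ has dimension at least $d_3^2-q(\alpha)$. If $C$ contains a Schurian point, then equality holds, and the Schurian points with $\dim\Hom(M_U,S)=p$ form a dense open subset of $C$.
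\end{pro}

\begin{proof}
The $lr\times s$ matrices of rank at most $t$ form a closed subset of codimension $(s-t)(lr-t)=pd_1$. As $\Gr_r(W)$ has dimension $rd_2$, we get $\dim C\geq rd_2-pd_1$. By \eqref{count}, this is the first claim.

Being Schurian is an open condition. So, if $C$ has a Schurian point, it has one, say $M=M_U$, at which $j=\dim\Hom(M,S)$ takes its minimum on $C$. The tangent space of $\Gr_r(W)$ at $U$ is $\Hom_k(U,W/U)=\Hom(P_1\otimes U,M)$. The rank of $\theta$ is constant on $C$ near $U$, so the derivative of $\theta$ along any $\xi\in T_UC$ maps the kernel of $\theta_U$ into its image. In other words, $\phi\circ\xi$ lies in the image of $\theta_U$ for every $\phi\in\Hom(M,S)$. This says that $\xi$ is killed by the composite
\[
\Hom(P_1\otimes U,M)\longrightarrow\Ext(M,M)\xrightarrow{\ev_*}\Ext(M,S^j),
\]
where the first arrow is the connecting map of \eqref{pres}. The first arrow is onto because $\Ext(P_0,M)=0$. The second is onto by Lemma \ref{onto}, which applies since $q(\hat\alpha)\leq0$. With $\nu=\Sc{\hat\alpha}{\alpha_1}$ we conclude that
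\[rd_2-p(p-\nu)\leq\dim C\leq rd_2-j(j-\nu).\]
Since $j\geq p\geq\nu\geq0$, this forces $j=p$ and equality throughout.
\end{proof}

The group $\Gl_{d_3}(k)$ is connected, so it preserves $C$. By \eqref{iso}, the orbits of Schurian points have dimension $d_3^2-1$. Their isomorphism classes therefore depend on $1-q(\alpha)$ parameters. This proves (4), and also (3) apart from non-emptiness.

\subsection{Non-emptiness}\label{nonempty}
This is the only place where we use that $\alpha$ is a root. Put
\[\alpha^\flat=\sigma_{\alpha_1}(\alpha)=\hat\alpha-p\alpha_1.\]

\begin{thm}\label{exists}
If $\alpha$ is a non-Schurian root of type one, then $I^\alpha\neq\emptyset$.
\end{thm}

\begin{proof}
From $1\leq r\leq lt$ and $t<lr$ we get $t\geq1$ and $l\geq2$. The $l$ components of $\varphi:W\to V_0^l$ form a representation of $K(l)$ of dimension $a+b$, where
\[a=(r,t),\qquad b=(d_2,p).\]
By \eqref{inter}, any subrepresentation $(U,U_0)$ of dimension $a$ gives a point $U$ of $I^\alpha$. By Theorem \ref{schofield}, it is thus enough to show that $\ext(a,b)=0$.

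Suppose that $\ext(a,b)\neq0$. We have $\Sc ab=rd_2-pd_1=d_3^2-q(\alpha)\geq0$. So Lemma \ref{kron} gives
\[a=xf_1+yf_2,\qquad b=uf_0+vf_1,\qquad x,y,u,v>0.\]
We show that then neither $\alpha^\flat$ nor $-\alpha^\flat$ is a root, which is a contradiction.

Identify $\Zn^2$ with $\Lambda=\Zn\alpha_1+\Zn\alpha_2$ by $(z_1,z_2)\mapsto z_1\alpha_2-z_2\alpha_1$. This preserves the Euler forms and sends $(g_0,g_{-1})$ to $(-\alpha_1,-\alpha_2)$. Put $\omega=\sigma_{\alpha_1}\sigma_{\alpha_2}(\alpha_3)=\delta-h\alpha_1$. By (E2), the sequence $(\omega,\alpha_1,\alpha_2)$ is signed exceptional. Repeated use of (E2) shows the same for $(g_{j+1},g_j,\alpha_3)$ and $(\omega,g_{j+1},g_j)$, for all $j$. Directly from the definitions,
\[\alpha^\flat=d_3\alpha_3+b=d_3\omega-a.\]
Hence $d_3(\omega-\alpha_3)=a+b$. Since $\Sc\Lambda{\alpha_3}=\Sc\omega\Lambda=0$, we get for all $f\in\Lambda$
\[d_3\Sc{\alpha_3}f=-\Sc{a+b}f,\qquad d_3\Sc f\omega=\Sc f{a+b}.\]

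If $y\geq u$, consider the signed exceptional sequence $(f_1,-f_0,\alpha_3)$. By \eqref{table},
\[
\Sc{-f_0}{f_1}=-l,\qquad d_3\Sc{\alpha_3}{f_1}=-(x+lu+v),\qquad d_3\Sc{\alpha_3}{-f_0}=u-y.
\]
None of these is positive, and $\alpha^\flat$ has the coordinates $(v,-u,d_3)$.

If $y<u$, consider $(\omega,f_2,-f_1)$ instead. Here
\[
\Sc{-f_1}{f_2}=-l,\qquad d_3\Sc{-f_1}\omega=-(x+ly+v),\qquad d_3\Sc{f_2}\omega=y-u.
\]
Again none of these is positive, and $\alpha^\flat$ has the coordinates $(d_3,-y,x)$.

In both cases, Lemma \ref{sign} shows that $\pm\alpha^\flat$ is not a root.
\end{proof}

\subsection{Glueing Schurian representations}\label{glueing}
Let $N_1$ and $N_2$ be Schurian representations which are \emph{orthogonal}, meaning that $\Hom(N_1,N_2)=\Hom(N_2,N_1)=0$. A representation is \emph{glued} from them if it is isomorphic to one with block matrices
\[\begin{pmatrix}N_1&\chi_2\\\chi_1&N_2\end{pmatrix},\]
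where $\chi_1\in Z(N_1,N_2)$ and $\chi_2\in Z(N_2,N_1)$ lie in subspaces which inject into the respective $\Ext$ groups. These are the images of representations of dimension $(1,1)$ under Weist's functor \cite[Section 2.2]{wei}, which is the recursive construction meant in \cite{fw}.

Suppose that $\ses YM{S^j}$ is exact with $M\in S^\perp$. Then $\Hom(M,N)=\Hom(Y,N)$ for all $N\in S^\perp$, so $Y$ determines $M$ up to isomorphism. For $M$ as in Lemma \ref{onto}, let $M^\flat$ be the kernel of $\ev$; this is Ringel's reflection of $M$. Then $\Hom(M^\flat,S)=0$. For two such representations we have
\begin{equation}\label{flat}
\Hom(M^\flat,N^\flat)\subseteq\Hom(M^\flat,N)=\Hom(M,N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(5)]
Let $p'$ and $p''$ be the values of $p$ for $\beta$ and $\gamma$, so that $p=p'+p''$. Orthogonality is an open condition. By Proposition \ref{dimension}, we may therefore assume that $\dim\Hom(M',S)=p'$ and $\dim\Hom(M'',S)=p''$. Then $Y'=M'^\flat$ and $Y''=M''^\flat$ have dimensions $\beta^\flat$ and $\gamma^\flat$, and they are orthogonal by \eqref{flat}.

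Choose complements $Z_1\subseteq Z(Y',Y'')$ and $Z_2\subseteq Z(Y'',Y')$ to the coboundaries. Then
\[\dim Z_1+\dim Z_2=-(\beta^\flat,\gamma^\flat)=-(\beta,\gamma),\]
and in particular $(\beta,\gamma)\leq0$. Write
\[
M'=\begin{pmatrix}Y'&\zeta'\\0&S^{p'}\end{pmatrix},\qquad M''=\begin{pmatrix}Y''&\zeta''\\0&S^{p''}\end{pmatrix}.
\]
Let $B$ be the affine space $R_{\beta^\flat}(Q)\times R_{\gamma^\flat}(Q)\times Z_1\times Z_2$ and let $z_0=(Y',Y'',0,0)$. For $z=(Y_1,Y_2,\chi_1,\chi_2)\in B$ put
\[
Y(z)=\begin{pmatrix}Y_1&\chi_2\\\chi_1&Y_2\end{pmatrix},\qquad
M(z)=\begin{pmatrix}Y(z)&\zeta'\oplus\zeta''\\0&S^{p}\end{pmatrix}.
\]
After reordering, $M(z)$ has two diagonal blocks $N_1$ and $N_2$, which arise from $M'$ and $M''$ by substituting $Y_1$ for $Y'$ and $Y_2$ for $Y''$. Its off-diagonal blocks are $\chi_1$ and $\chi_2$, extended by zero. The map
\[\mu:\Gl_{\alpha^\flat}\times B\to R_{\alpha^\flat}(Q),\qquad(g,z)\mapsto g\cdot Y(z),\]
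is dominant. Indeed, its differential at $(1,z_0)$ is onto, since the group contributes the coboundaries.

Let $O\subseteq I^\alpha$ be the open set of Schurian points with $\dim\Hom(M_U,S)=p$. For $M\in O$, the representation $M^\flat$ has dimension $\alpha^\flat$ and is Schurian by \eqref{flat}. If $(\beta,\gamma)=0$, then $Z_1=Z_2=0$. A general representation of dimension $\alpha^\flat$ is then decomposable, so none is Schurian. Hence $O$ is empty, and by Proposition \ref{dimension} there is no Schurian point in $I^\alpha$.

Now let $(\beta,\gamma)<0$, say $Z_1\neq0$. Consider the following open conditions on $z$.
\begin{enumerate}
\item[(a)] $N_1$ and $N_2$ are orthogonal Schurian objects of $S^\perp$, and $Z_1$ and $Z_2$ inject into $\Ext(N_1,N_2)$ and $\Ext(N_2,N_1)$.
\item[(b)] $M(z)\in S^\perp$ and $\dim\Hom(M(z),S)\leq p$.
\item[(c)] $M(z)$ is Schurian.
\end{enumerate}
Conditions (a) and (b) hold at $z_0$. For the injectivity in (a), note that $Z_1$ injects even into $\Ext(Y',M'')$, because $\Hom(Y',S)=0$; the same argument applies to $Z_2$. Condition (c) holds at $(Y',Y'',\chi_1,0)$ for $\chi_1\neq0$, because a non-split extension of orthogonal Schurian representations is Schurian. So all three hold on a dense open subset $B^\circ\subseteq B$.

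For $z\in B^\circ$, the quotients $S^{p'}$, $S^{p''}$ and $S^p$ show that $N_1\in I^\beta$, $N_2\in I^\gamma$ and $M(z)\in O$. Moreover, $M(z)$ is glued from $N_1$ and $N_2$, and $M(z)^\flat=Y(z)$.

Let $\Omega$ be the interior of $\mu(\Gl_{\alpha^\flat}\times B^\circ)$, a non-empty invariant open set. Over $O$ the kernels of $\theta$ form a vector bundle, so the $M^\flat$ form an algebraic family. Hence $\{M\in O\mid M^\flat\in\Omega\}$ is open in $I^\alpha$. It contains $M(z)$ for every $z\in B^\circ$ with $Y(z)\in\Omega$, so it is non-empty. Each of its members $M$ satisfies $M^\flat\cong Y(z)$ for some $z\in B^\circ$, and therefore $M\cong M(z)$.
\end{proof}

\section{Examples}\label{examples}

\noindent Let $Q$ have vertices $1,2,3$, two arrows $2\to1$, one arrow $\rho:3\to2$ and $m$ arrows $3\to1$. Let $S$ be the simple representation at vertex $2$. Then $M\in S^\perp$ if and only if the map $M_2\to M_1^2$ is bijective, and $\Ext(M,S)$ is dual to $\ker M_\rho$. We have
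\[\alpha_2=(1,2,0),\quad\alpha_3=(0,0,1),\quad n=m+2,\quad l=2,\quad h=2n-1.\]
For the vectors $\hat\alpha=(d,2d,d)$ used below, a general $M_\rho$ is injective. So $\ext(\hat\alpha,\alpha_1)=0$, and $\alpha_1^{d_1}\oplus\hat\alpha$ is a canonical decomposition.

In the first two examples $m=2$. For $\lambda\in k$, let $L_\lambda\in S^\perp$ be the representation of dimension $(1,2,1)$ on which $\rho$ acts by zero and the arrows $3\to1$ act by $1$ and $\lambda$. The $L_\lambda$ are pairwise orthogonal and Schurian, and $\Ext(L_\lambda,S)=k$.

\begin{exam}\label{ex1}
Let $\alpha=(2,5,2)=\alpha_1\oplus(2,4,2)$, so that $(r,s,t)=(6,14,11)$. Take $M=L_0\oplus L_1\in I^\alpha$, and let $e$ be the diagonal line in $\Ext(M,S)=k^2$. The only non-trivial decomposition of $M$ is the given one, and it does not decompose $e$. Hence the middle term $X$ is indecomposable, although $M$ is not. In particular, $\alpha$ is a non-Schurian root of type one. This contradicts the ``only if'' in the first assertion of \cite[Theorem 1.1(2)]{fw}.
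\end{exam}

\begin{exam}\label{ex2}
Let $\beta=\gamma=(1,3,1)$ and $\alpha=\beta+\gamma$. Their reflections $(1,0,1)$ and $(2,0,2)$ are roots, so $\beta$ and $\alpha$ are non-Schurian roots. They are of type one, with $(r,s,t)=(3,7,5)$ and $(6,14,10)$ respectively. The representations $L_0\in I^\beta$ and $L_1\in I^\gamma$ satisfy the hypothesis of (5), and $(\beta,\gamma)=0$.

Every $M\in I^\alpha$ has $M_\rho=0$. Its endomorphism ring is thus that of a representation of $K(2)$ of dimension $(2,2)$, which is never $k$. This contradicts \cite[Theorem 1.1(5)]{fw}. It also disproves the conjecture in \cite[Subsection 3.5]{fw} that $I^\alpha$ always contains a Schurian representation.
\end{exam}

\begin{exam}\label{ex3}
Let $m=5$ and $\alpha=(1,4,1)=\alpha_1^2\oplus(1,2,1)$. Then $q(\alpha)=1$ and $(r,s,t)=(6,13,10)$, so the inequalities defining type one hold. Yet $I^\alpha$ is empty, because $\dim\ker M_\rho\leq1$. Indeed, $\alpha^\flat=(1,-1,1)$, so $\alpha$ is not a root. The proof of Theorem \ref{exists} must therefore use more about roots than $q(\alpha)\leq1$, and Lemma \ref{sign} supplies this.

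The computation of \cite[Subsection 3.4]{fw} uses only inequalities that hold here. Let $\mathcal U$ be the tautological bundle on $\Gr_6(W)\cong\mathbb P^6$ and $H$ the hyperplane class, so that $c_i(\mathcal U^\vee\oplus\mathcal U^\vee)=(i+1)H^i$. That computation yields $c_2^3=27H^6\neq0$, whereas Porteous' formula \cite[Theorem 14.4]{ful} gives $\det(c_{2+j-i})_{1\leq i,j\leq3}=0$. The discrepancy arises in the push-forward lemma of that subsection, where the coefficient of a Schubert class is taken to be the coefficient of a monomial in the Chern roots.
\end{exam}

\end{document}
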